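\documentclass[prx,reprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}

\title{Genuinely entangled pure states of bounded nonlocality depth from encoded GHZ states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inequalities of the Mermin and Svetlichny type bound the number of parties who must communicate to imitate a quantum state. It was recently shown that, for some genuinely entangled pure states of $n$ parties, communication among $n-1$ of them is enough. We reduce $n-1$ to a constant. For every division of the parties into groups of at least three, we find a genuinely entangled pure state whose statistics, under arbitrary local measurements, are reproduced exactly without communication between the groups. The least nonlocality depth of a genuinely entangled pure state is therefore at most three when $3$ divides $n$, and at most four for every $n\geq6$. It is never less than two. We also construct $n$-qubit examples of depth $o(n)$ from W and GHZ states.
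\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem~\cite{Bell} separates quantum mechanics from local hidden variable theories. For pure states this separation is universal: every entangled pure state violates a Bell inequality, both for two parties~\cite{Gisin} and for more~\cite{PR,Yu}.

With three or more parties, a violation of Mermin's inequality~\cite{Mermin} need not involve all of them. Svetlichny~\cite{Svet} therefore considered hybrid models, in which the parties form groups and may communicate freely inside each group. Let $y_i$ and $a_i$ be the lists of settings and outcomes in the $i$th of $m$ groups. The model reads
\begin{equation}\label{model}
P(a_1,\dots,a_m|y_1,\dots,y_m)=\sum_\lambda q_\lambda\prod_{i=1}^m P_{\lambda,i}(a_i|y_i),
\end{equation}
where $q$ is a probability distribution and the $P_{\lambda,i}$ are arbitrary conditional distributions. We call a state \emph{local for a partition} if Eq.~\eqref{model} holds for all finite families of single-party POVMs on one copy. Its \emph{nonlocality depth} is the least $k$ such that all these correlations are mixtures of models with groups of size at most $k$~\cite{BBGP,BG}.

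The $n$-qubit GHZ state has depth $n$~\cite{Collins,SS}. Swain \emph{et al.}~\cite{Swain} reported violations of Mermin's inequality by the three-qubit W state and of Svetlichny's inequality by the three-qubit GHZ state, and proposed extending the latter test to more qubits. This raises the question of how much such tests can certify for a pure state that is genuinely multipartite entangled (GME), meaning that it factorizes across no cut.

Mixed GME states can have hybrid~\cite{Aug} and even fully local~\cite{Bowles} models. For pure states, the strongest results we know of are those of Li, Scholin and Zhang~\cite{LSZ}. They prove that every GME pure state excludes hybrid models whose groups are internally nonsignaling. For every $n\geq4$ they also find a GME pure state satisfying Eq.~\eqref{model} with one qubit in one group and the other $n-1$ parties in a second group. Typical states of many qubits have the same property. These models give depth at most $n-1$, and leave open whether a GME pure state must have a depth that grows with $n$. We show that it need not.

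\begin{theorem}\label{main}
Let $n$ parties be partitioned into $m\geq2$ groups.
\begin{enumerate}
\item[(i)] If every group has at least three members, then for all large enough $d$ some GME pure state in $(\mathbb C^d)^{\otimes n}$ is local for this partition.
\item[(ii)] There is a number $k_0(m)$ such that, if every group has at least $k_0(m)$ members, the same holds with $d=2$. The state is given by Eqs.~\eqref{state} and \eqref{code} below.
\end{enumerate}
\end{theorem}

We encode each qubit of a GHZ state in one group. Encoding parties into groups was used for mixed states in Ref.~\cite{Aug}. The use of nearly uniform ensembles on the Bloch sphere to obtain an exact model, and the absorption of signed terms into a local mixture, appear for a single cut in Ref.~\cite{LSZ}. Our main new step is an exact model for arbitrarily many mutually separated groups.

Section~\ref{codes} constructs the encodings, and Section~\ref{ghz} constructs the model. Section~\ref{results} proves Theorem~\ref{main} and compares it with earlier results. Section~\ref{concl} lists what remains open.

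\section{Nearly uniform measurements from W states and random codes}\label{codes}

A \emph{code} is an isometry $V$ from $\mathbb C^2$ into the Hilbert space of a group. Our states have the form
\begin{equation}\label{state}
|\Psi\rangle=(V_1\otimes\cdots\otimes V_m)|GHZ\rangle,\qquad
|GHZ\rangle=\frac{|0\rangle^{\otimes m}-|1\rangle^{\otimes m}}{\sqrt2}.
\end{equation}

Every POVM is a coarse-graining of a rank-one POVM, so we consider only the latter. A setting of a group is then a product of rank-one POVMs, with effects $|e_a\rangle\langle e_a|$. It induces a qubit POVM with vectors $v_a=V^\dagger e_a$. Discard the zero vectors, let $s(v)$ be the Bloch vector of $v/\|v\|$, and put
\begin{equation}
\nu=\sum_a p_a\,\delta_{s(v_a)},\qquad p_a=\tfrac12\|v_a\|^2 .
\end{equation}
This is a probability measure on the Bloch sphere with mean zero.

Let $\omega$ be the uniform measure on the sphere. A \emph{test function} is a 1-Lipschitz function $f$ with $\omega(f)=0$, which implies $|f|\leq2$. The distance of $\nu$ from $\omega$ is $\sup_f|\nu(f)|$, and convergence in this distance is weak convergence. A code is \emph{$\delta$-uniform} if the distance is less than $\delta$ for every product of rank-one POVMs.

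For a test function $f$ put $F(v)=\|v\|^2f(s(v))$, so that $\sum_aF(v_a)=2\nu(f)$. The map $x\mapsto|x|f(x/|x|)$ is 4-Lipschitz on $\mathbb R^3$, and $F(v)$ is its value at $x=v^\dagger\vec\sigma v$. By the Cauchy--Schwarz inequality, any two families of vectors satisfy
\begin{equation}\label{lip}
\Big|\sum_aF(v_a)-\sum_aF(v'_a)\Big|\leq4\,(\|v\|_2+\|v'\|_2)\,\|v-v'\|_2,
\end{equation}
where $\|v\|_2^2=\sum_a\|v_a\|^2$.

Our qubit code rests on a property of $|W\rangle=(|100\rangle+|010\rangle+|001\rangle)/\sqrt3$: every rank-one product measurement partly distinguishes it from $|000\rangle$.

\begin{lemma}\label{W}
Every product of three rank-one qubit POVMs satisfies
$\sum_a|\langle e_a|W\rangle\langle e_a|000\rangle|\leq\beta$, where $\beta=\sqrt{1-10^{-4}}$.
\end{lemma}

\begin{proof}
Write the effects on qubit $j$ as $r_b(I+\vec n_b\cdot\vec\sigma)$, with $\sum_b r_b=1$ and $\sum_b r_b\vec n_b=0$. The matrix $\sum_b r_b\vec n_b\vec n_b^{\,T}$ has trace one, so it has a unit eigenvector $\vec k_j$ with eigenvalue $\tau\geq1/3$. The random variable $\vec k_j\cdot\vec n_b/\tau$ is bounded by 3 and is an unbiased estimator of $\vec k_j\cdot\vec\sigma$.

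Let $\Delta$ be the total variation distance between the outcome distributions of the two states. Comparing their one- and two-qubit expectation values gives
\[
\tfrac23|k_j^z|\leq6\Delta,\qquad
\big|\tfrac23\,\vec k_i^\perp\cdot\vec k_j^\perp-\tfrac43\,k_i^zk_j^z\big|\leq18\Delta\quad(i\neq j),
\]
where $\perp$ denotes projection on the XY plane. Two of any three lines in a plane make an angle of at most $\pi/3$. Hence $\frac12(1-81\Delta^2)\leq27\Delta+162\Delta^2$, which forces $\Delta>10^{-2}$. The sum in the lemma is the Bhattacharyya overlap of the two distributions, which is at most $\sqrt{1-\Delta^2}$.
\end{proof}

\begin{lemma}\label{qubit}
For every $\delta>0$ and all large enough $k$, there is a $\delta$-uniform code on $k$ qubits whose range contains a GME vector.
\end{lemma}

\begin{proof}
Choose unit vectors $t_1,\dots,t_M\in\mathbb C^2$ forming $M/2$ orthonormal bases, such that the empirical measure of their Bloch vectors is within $\delta/2$ of $\omega$. For example, take one point from each cell of a fine equal-area partition of a hemisphere, together with its antipode.

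Take $M$ registers, each consisting of $q$ triples of qubits. Let $|\Phi_g\rangle$ have $|W\rangle^{\otimes q}$ in register $g$ and $|0\rangle$ on all other qubits. These vectors are orthonormal, so
\begin{equation}\label{code}
V=\sqrt{2/M}\,\sum_{g=1}^M|\Phi_g\rangle\langle t_g|
\end{equation}
is an isometry. We have $v_a=\sum_gc_{ag}t_g$ with $c_{ag}=\sqrt{2/M}\langle\Phi_g|e_a\rangle$. Two different $\Phi_g$ differ on $2q$ triples, so Lemma~\ref{W} gives
\[
\sum_a|c_{ag}|^2=\frac2M,\qquad
\sum_a\sum_{g\neq g'}|c_{ag}c_{ag'}|\leq\eta:=2M\beta^{2q}.
\]
Let $v'_a$ keep only the largest term of $v_a$. Then $\|v-v'\|_2^2\leq\eta$, and the discarded $|c_{ag}|^2$ sum to at most $\eta$. By Eq.~\eqref{lip},
\[
\Big|\nu(f)-\frac1M\sum_gf(s(t_g))\Big|\leq4\sqrt{2\eta}+\eta .
\]
This is less than $\delta/2$ for large $q$. To reach any $k>3qM$, extend one register by the map $|j\rangle\mapsto|j\cdots j\rangle$ on one of its qubits. A rank-one measurement of the copies induces a rank-one POVM on that qubit, so the bound is preserved.

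The range contains a vector $\sum_g\alpha_g|\Phi_g\rangle$ with all $\alpha_g\neq0$. In the computational basis, two qubits from different registers can each give 1, but never together. They must therefore lie on the same side of any cut across which this vector factorizes. Since $M\geq2$, there is no such cut.
\end{proof}

Larger local dimension allows groups of three. The uniformity in the next lemma is essentially Lemma~9 of Ref.~\cite{LSZ}. We give a proof for the ensemble that we use.

\begin{lemma}\label{random}
For $k\geq3$, $\delta>0$ and all large enough $d$, there is a $\delta$-uniform code into $(\mathbb C^d)^{\otimes k}$ whose range contains a GME vector.
\end{lemma}

\begin{proof}
Let $V$ be a Haar-random isometry. Then $V|0\rangle$ is almost surely GME. The test functions form a compact set in the uniform norm. It therefore suffices to show, for one fixed $f$, that the supremum of $|\nu(f)|$ over product measurements tends to zero in probability as $d\to\infty$.

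Put $R=\lceil d^{3/2}\rceil$. For $R\times d$ matrices $A_1,\dots,A_k$, let $\Lambda(A,V)=\sum_aF(V^\dagger e_a)$, where $\langle e_a|$ runs over the rows of $A_1\otimes\cdots\otimes A_k$. Its mean over $V$ is zero, because the law of $V$ is invariant under unitaries on $\mathbb C^2$.

Suppose all $\|A_j\|\leq\sqrt2$. By Eq.~\eqref{lip}, $\Lambda$ is Lipschitz in $V$ for the Hilbert--Schmidt norm and in each $A_j$ for the operator norm, with constants depending only on $k$. Concentration of Haar measure~\cite{Meckes} gives $\Pr(|\Lambda|>\epsilon)\leq2e^{-c_k\epsilon^2d^k}$ for fixed $A$. The matrices have an $\epsilon$-net of size $\exp[O_{k,\epsilon}(d^{5/2})]$. Since $k\geq3$, the quantity
\[
\Lambda_*(V)=\sup_{\|A_j\|\leq\sqrt2}|\Lambda(A,V)|
\]
tends to zero in probability.

Now fix $V$ and any product measurement. For each party, independently draw $R$ of its POVM vectors $e$ with probabilities $\|e\|^2/d$, and use $\sqrt{d/R}\,\langle e|/\|e\|$ as the rows of $A_j$. By homogeneity, the average of $\Lambda$ over this sampling is $2\nu(f)$. The matrix $A_j^\dagger A_j$ has mean $I$ and is a sum of independent positive matrices of norm $d/R$. The matrix Chernoff bound~\cite{Tropp} gives $\Pr(\|A_j\|^2>2)\leq d(e/4)^{\sqrt d}$. Since always $|\Lambda|\leq2d^k$,
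\[
2|\nu(f)|\leq\Lambda_*(V)+2kd^{k+1}(e/4)^{\sqrt d}.
\]
The right side is independent of the measurement and tends to zero in probability.
\end{proof}

\section{Exact local model for GHZ state}\label{ghz}

We now treat each group as one observer measuring one qubit.

\begin{proposition}\label{local}
For every $m\geq2$ there is $\delta_m>0$ with the following property. If $m$ observers measure $|GHZ\rangle$ with finitely many rank-one POVMs, whose measures all have distance less than $\delta_m$ from $\omega$, then Eq.~\eqref{model} holds.
\end{proposition}

An approximate model would not be enough. Bell inequalities with many settings can detect arbitrarily small deviations, particularly near outcomes of probability zero. We first expand the probabilities exactly into nonnegative products. We then normalize these products using only outcomes far from the zeros, where the resulting error can be absorbed.

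\subsection{Positive expansion}

Call a function on a bounded box in $\mathbb R^m$ \emph{decomposable} if it equals $\int\prod_ig_{t,i}(x_i)\,d\mu(t)$, where $\mu$ is a finite positive measure, $0\leq g_{t,i}\leq1$, and each $g_{t,i}$ has finitely many discontinuities. Products of decomposable functions are decomposable. So are positive mixtures of finite total mass. Write $T=\sum_ix_i$ and $h(T)=\sin^2(T/2)$.

\begin{lemma}\label{decomp}
(a) If $F$ is smooth and strictly positive on the range of $T$ over a closed box, then $F(T)$ is decomposable on that box. (b) The function $h(T)$ is decomposable on $[0,2\pi]^m$.
\end{lemma}

\begin{proof}
For integers $p\geq m$,
\begin{equation}\label{spline}
(T-\tau)_+^p=\frac{p!}{(p-m)!}\int_{\sum_i t_i\geq\tau}\Big(\sum_it_i-\tau\Big)^{p-m}\prod_i\mathbf 1[x_i\geq t_i]\,d^mt .
\end{equation}
Only a bounded set of $t$ contributes. Thus $(T-\tau)_+^p$ is decomposable, with uniformly bounded mass for bounded $\tau$. By reflection, so is $(\tau-T)_+^p$.

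(a) Let $[\alpha,\alpha']$ be the range of $T$. For large $c$, the function $\tilde F=e^{cT}F$ and its first $m+1$ derivatives are positive there. Taylor's formula gives
\[
\tilde F(T)=\sum_{j=0}^m\frac{\tilde F^{(j)}(\alpha)}{j!}(T-\alpha)^j+\frac1{m!}\int_\alpha^{\alpha'}\tilde F^{(m+1)}(\tau)(T-\tau)_+^m\,d\tau .
\]
Since $T-\alpha$ is a sum of nonnegative functions of one variable, $\tilde F$ is decomposable. Now multiply by $e^{-cT}=\prod_ie^{-cx_i}$.

(b) On $[0,2\pi m]$, the function $h^m$ equals $\prod_{j=0}^m(T-2\pi j)^{2m}$ times a smooth, strictly positive function. It is decomposable by Eq.~\eqref{spline} and part (a).

We lower the exponent by induction. Suppose $h^{r+1}$ is decomposable, with $r\geq1$. By (a), so is
\[
u_r=h^{r+1}\sum_{j=0}^{r-1}(1-h)^j=h^r-h^r(1-h)^r .
\]
Since $h(2T)=4h(T)(1-h(T))$, we have $h(T)^r=u_r(T)+4^{-r}h(2T)^r$. Iterating,
\begin{equation}
h(T)^r=\sum_{j\geq0}4^{-rj}u_r(2^jT).
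\end{equation}
The function $u_r$ is $2\pi$-periodic. Replacing each $x_i$ by $2^jx_i\bmod2\pi$ therefore decomposes $u_r(2^jT)$ with a mass independent of $j$. The series has finite total mass, so $h^r$ is decomposable. The induction ends at $r=1$.
\end{proof}

Mixing over multiples of the measurement angles was used by Branciard and Gisin to simulate three-party GHZ correlations with communication~\cite{BrG}.

For a Bloch vector with height $z$ and azimuth $\theta$, put
\[
w_0=\frac{1+z}2,\qquad w_1=\frac{1-z}2,\qquad w_2=\sqrt{w_0w_1},\qquad \ell=\frac12\ln\frac{w_0}{w_1}.
\]
We may assume that no outcome lies at a pole. An arbitrarily small rotation of the POVMs achieves this, and the local polytope is closed. Write $\Pi_\sigma=\prod_iw_\sigma(s_i)$ for $\sigma=0,1,2$, and $\Theta=\sum_i\theta_i$, $L=\sum_i\ell_i$. The Born rule gives
\begin{equation}\label{born}
P=2^{m-1}\kappa\prod_ip(a_i|y_i),\qquad\kappa=\Pi_0+\Pi_1-2\Pi_2\cos\Theta,
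\end{equation}
where $p(a_i|y_i)$ are the weights of the measures $\nu$.

As in Ref.~\cite{BDG}, split $\kappa$ as $(\Pi_0+\Pi_1+2\Pi_2)h(\Theta)+(\Pi_0+\Pi_1-2\Pi_2)h(\Theta+\pi)$. We have $2\Pi_2=(\Pi_0+\Pi_1)\operatorname{sech}L$ and $\operatorname{sech}L=\frac12\int_{\mathbb R}\operatorname{sech}(\pi\xi/2)\cos(\xi L)\,d\xi$. Hence
\begin{equation}\label{kappa}
\kappa=(\Pi_0+\Pi_1+2\Pi_2)\,h(\Theta)+(\Pi_0+\Pi_1)\,h(\Theta+\pi)\int_{\mathbb R}\operatorname{sech}\frac{\pi\xi}2\;h(\xi L)\,d\xi .
\end{equation}
Each $h$ here is evaluated at a sum of local variables, which may be reduced modulo $2\pi$. Lemma~\ref{decomp}(b) applies to all of them, with a mass independent of $\xi$.

Set $N=3^m(m+1)$. For $c\in\mathbb Z_N$, let $\chi_c$ be the indicator of the cell $2\pi c/N\leq\theta<2\pi(c+1)/N$. Call a tuple $\mathbf c\in\mathbb Z_N^m$ \emph{safe} if $\sum_ic_i\notin\{-m,\dots,0\}$ modulo $N$. On the closed cells of a safe tuple we have $h(\Theta)\geq2\gamma$, where $\gamma=\frac12\sin^2(\pi/N)$. There, $h(\Theta)-\gamma$ is decomposable by Lemma~\ref{decomp}(a).

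Restrict Eq.~\eqref{kappa} to each tuple of cells, and write $h(\Theta)=\gamma+(h(\Theta)-\gamma)$ on the safe ones. This gives an expansion
\begin{equation}\label{expansion}
\kappa=\int\bigotimes_ig_{t,i}\,d\mu(t)
\end{equation}
that depends only on $m$ and has the following properties.
\begin{enumerate}
\item[(E1)] The measure $\mu$ is finite, and each $g_{t,i}$ is continuous outside an $\omega$-null set.
\item[(E2)] For each $t$ there are a label $\sigma$ and a tuple $\mathbf c$ with $0\leq g_{t,i}\leq w_\sigma\chi_{c_i}$ for all $i$.
\item[(E3)] For each $\sigma$ and each safe $\mathbf c$, the product $\bigotimes_iw_\sigma\chi_{c_i}$ occurs with mass at least $\gamma$.
\end{enumerate}

\subsection{Absorption of errors}

Fix a finite experiment. For a function $f(a,y)$ of one observer's outcome and setting, put $\langle f\rangle_y=\sum_ap(a|y)f(a,y)$. Functions on the sphere are evaluated at the Bloch vector of the outcome. Call $f$ \emph{balanced} if $\langle f\rangle_y$ does not depend on $y$.

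Let $\mathcal B$ be the linear span of products $\bigotimes_if_i$ of balanced functions. Let $\mathcal L\subset\mathcal B$ be the cone generated by products of nonnegative balanced functions. If $f\geq0$ is balanced, then $pf$ is a multiple of a conditional distribution. So $\mathcal L$ is a closed polyhedral cone, and Eq.~\eqref{model} follows once we show $\kappa\in\mathcal L$. We already have $\kappa\in\mathcal B$, because $\kappa$ is affine in each Bloch vector and every $\nu$ has mean zero.

Since $\omega(w_0w_1\chi_c)=1/(6N)$, we can take $\delta_m$ so small that always $\langle w_0w_1\chi_c\rangle_y\geq1/B$, where $B=8N$. Define
\[
K_c=\frac{w_0w_1\chi_c}{\langle w_0w_1\chi_c\rangle_y},\qquad
Q_{\sigma c}=\frac{w_\sigma\chi_c}{\langle w_\sigma\chi_c\rangle_y},\qquad
\Omega=\sum_{\sigma}\sum_{\mathbf c\ \mathrm{safe}}\bigotimes_iQ_{\sigma c_i}\in\mathcal L .
\]
Both $K_c$ and $Q_{\sigma c}$ have mean one for every setting. Since $w_0w_1\leq w_\sigma\leq1$,
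\begin{equation}\label{bounds}
K_c\leq Bw_\sigma\chi_c,\qquad w_\sigma\chi_c\leq Q_{\sigma c}\leq Bw_\sigma\chi_c\qquad(\sigma=0,1,2).
\end{equation}

A \emph{safe product} is a function $\bigotimes_if_i$ with $|f_i|\leq w_\sigma\chi_{c_i}$ for some $\sigma$ and some safe $\mathbf c$. Its factors may have either sign and need not be balanced. Let $\|E\|$ be the least total weight with which $E$ is a nonnegative combination of safe products.

\begin{lemma}\label{absorb}
There is a constant $C$, depending only on $m$, such that $C\|E\|\,\Omega+E\in\mathcal L$ for every $E\in\mathcal B$ with $\|E\|<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: arrays.} Let $k\leq m$, and call a point of $\mathbb Z_N^k$ safe if its coordinate sum avoids a given set of $m+1$ residues. A \emph{$j$-box} is an array
\[
\bigotimes_{i\leq j}(\delta_{b_i}-\delta_{b_i'})\otimes\bigotimes_{i>j}\delta_{b_i},\qquad b_i\neq b_i' .
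\]
It is safe if all points of its support are safe. We claim that an array supported on safe points, whose sums along each of the first $j$ directions vanish, is a linear combination of safe $j$-boxes.

The case $j=0$ is trivial. For $j\geq1$, use induction to write the array as a combination of safe $(j-1)$-boxes, and work modulo the span of the safe $j$-boxes. Two safe $(j-1)$-boxes that differ only in $b_j$ are congruent.

In each box, change $b_j$ so that the whole grid $\prod_{i<j}\{b_i,b_i',0\}\times\{(b_j,\dots,b_k)\}$ is safe. This is possible because at most $3^{j-1}(m+1)<N$ values are excluded. Substituting $\delta_b-\delta_{b'}=(\delta_b-\delta_0)-(\delta_{b'}-\delta_0)$ then produces safe $(j-1)$-boxes with all $b_i'=0$. Change $b_j$ once more, to a safe value that depends only on $(b_i)_{i\neq j}$.

Summation along direction $j$ annihilates the original array and every $j$-box. It maps the distinct remaining boxes to linearly independent arrays. Their coefficients therefore vanish, which proves the claim.

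\emph{Step 2: balanced factors.} Fix a reference setting $y^0$ for each observer, and define linear maps
\[
\mathsf D_cf=\langle\chi_cf\rangle_y-\langle\chi_cf\rangle_{y^0},\qquad
\mathsf M_cf=\chi_cf-(\mathsf D_cf)K_c .
\]
The function $\mathsf M_cf$ is always balanced. The map $\sum_c\mathsf D_c$ annihilates balanced functions, and $\sum_c(\mathsf M_c+K_c\mathsf D_c)$ is the identity. Hence
\[
E=\sum_{S\subseteq\{1,\dots,m\}}\sum_{\mathbf c}X_{S,\mathbf c}\prod_{i\in S}K_{c_i},\qquad
X_{S,\mathbf c}=\Big(\bigotimes_{i\in S}\mathsf D_{c_i}\otimes\bigotimes_{i\notin S}\mathsf M_{c_i}\Big)E .
\]

Fix $S$, the cells $c_i$ for $i\notin S$, and all settings and outcomes. Regard $X_{S,\mathbf c}$ as an array in $(c_i)_{i\in S}$. It is supported on safe tuples because $\|E\|<\infty$. Its sums along all directions vanish because $E\in\mathcal B$. By Step 1, the space of such arrays has a basis of safe $|S|$-boxes. The coordinates in this basis are fixed linear combinations of the entries. Only finitely many such spaces occur, and none depends on the experiment, so the coefficients are bounded in terms of $m$.

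Now insert an optimal expansion of $E$ into safe products $\bigotimes_if_i$. This expresses $E$ as a linear combination, with absolute coefficients summing to at most $C'(m)\|E\|$, of products with the factors
\[
(\mathsf D_{c_i}f_i)(K_{b_i}-K_{b_i'})\quad(i\in S),\qquad\mathsf M_{c_i}f_i\quad(i\notin S).
\]
All these factors are balanced. Let $\sigma$ be the label of $\bigotimes_if_i$. Put $H_i=Q_{\sigma b_i}+Q_{\sigma b_i'}$ for $i\in S$, and $H_i=Q_{\sigma c_i}$ otherwise. By Eq.~\eqref{bounds} and $|\mathsf D_{c_i}f_i|\leq2$, the $i$th factor has modulus at most $3BH_i$. Since the box is safe, $\bigotimes_iH_i$ is a sum of distinct terms of $\Omega$.

\emph{Step 3: positivity.} If the functions $f_i'$ are balanced and $|f_i'|\leq H_i$, then
\[
\bigotimes_iH_i+\bigotimes_if_i'=2^{1-m}\sum_{\substack{\epsilon\in\{\pm1\}^m\\ \epsilon_1\cdots\epsilon_m=1}}\ \bigotimes_i(H_i+\epsilon_if_i')\in\mathcal L .
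\]
Thus $\Omega+\bigotimes_if_i'\in\mathcal L$. Apply this to each term from Step 2, dividing each factor by $3B$ and absorbing the sign of the coefficient into the first factor. The lemma follows with $C=(3B)^mC'(m)$.
\end{proof}

\subsection{Construction of the model}

\begin{proof}[Proof of Proposition~\ref{local}]
For each tuple $\mathbf c$, choose $\mathbf c^*$ such that replacing $c_i$ by $c_i^*$ on any nonempty set of indices gives a safe tuple. The $c_j^*$ can be chosen in order, since at most $2^{j-1}(m+1)<N$ values are excluded at step $j$.

For a term of Eq.~\eqref{expansion} with tuple $\mathbf c$, put
\[
d_{t,i}(y)=\max_{y'}\langle g_{t,i}\rangle_{y'}-\langle g_{t,i}\rangle_y,\qquad
\hat g_{t,i}=g_{t,i}+d_{t,i}K_{c_i^*},\qquad
\varepsilon_t=\max_{i,y}d_{t,i}(y)\leq1 .
\]
Each $\hat g_{t,i}$ is nonnegative and balanced, so $G=\int\bigotimes_i\hat g_{t,i}\,d\mu(t)$ lies in $\mathcal L$. For the terms in (E3), $\hat g_{t,i}-Q_{\sigma c_i}/B$ is also nonnegative and balanced, by Eq.~\eqref{bounds}. Therefore
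\begin{equation}\label{reserve}
G-\gamma B^{-m}\Omega\in\mathcal L .
\end{equation}

The error $E=\kappa-G$ belongs to $\mathcal B$. Each term in the expansion of $\bigotimes_i\hat g_{t,i}-\bigotimes_ig_{t,i}$ contains a factor $d_{t,i}K_{c_i^*}$, and so is supported on a safe tuple. By (E2) and Eq.~\eqref{bounds},
\[
\|E\|\leq(2B)^m\int\varepsilon_t\,d\mu(t).
\]

Consider any sequence of finite experiments in which the largest distance from $\omega$ tends to zero. By (E1) and weak convergence, $\varepsilon_t\to0$ for every $t$. The integral then tends to zero by dominated convergence. Hence there is $\delta_m>0$, independent of the numbers of settings and outcomes, which ensures $C\|E\|\leq\gamma B^{-m}$. Equation~\eqref{reserve} and Lemma~\ref{absorb} now give
\[
\kappa=\big(G-\gamma B^{-m}\Omega\big)+\big(\gamma B^{-m}\Omega+E\big)\in\mathcal L .\qedhere
\]
\end{proof}

\section{Results and discussion}\label{results}

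\begin{proof}[Proof of Theorem~\ref{main}]
Give each group a $\delta_m$-uniform code, from Lemma~\ref{random} in case (i) and from Lemma~\ref{qubit} in case (ii). Every rank-one experiment on the state~\eqref{state} is then an experiment on $|GHZ\rangle$ covered by Proposition~\ref{local}. So the state is local for the partition.

It remains to show that it is GME. Across a cut that splits no group, it has Schmidt rank two. Suppose that it factorizes across a cut that splits group $i$. The reduced state $V_iV_i^\dagger/2$ is then a tensor product of rank two, so one of its factors is pure. Every vector in the range of $V_i$ would factorize, whereas this range contains a GME vector.
\end{proof}

Every $n\geq6$ is a sum of at least two terms equal to 3 or 4, so part (i) gives depth at most four. If $3$ divides $n$, it gives depth at most three. Depth one is impossible for an entangled pure state~\cite{PR,Yu}, so the latter bound is within one of the optimum. Part (ii) gives $n$-qubit states of depth at most $\lceil n/m\rceil$ whenever $n\geq mk_0(m)$. Letting $m$ grow slowly with $n$ gives depth $o(n)$. Table~\ref{tab} collects these bounds.

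\begin{table}[h]
\caption{Nonlocality depth of GME pure states of $n$ parties.}\label{tab}
\begin{tabular}{lll}
\hline\hline
States & Local dimension & Depth\\
\hline
Any GME pure state~\cite{PR,Yu} & any & $\geq2$\\
GHZ state~\cite{Collins,SS} & 2 & $n$\\
Examples of Ref.~\cite{LSZ}, $n\geq4$ & large & $\leq n-1$\\
Typical states, large $n$~\cite{LSZ} & 2 & $\leq n-1$\\
Theorem~\ref{main}(i), $n\geq6$ & large & $\leq4$\\
Theorem~\ref{main}(i), $n=6,9,12,\dots$ & large & $\leq3$\\
Theorem~\ref{main}(ii) & 2 & $o(n)$\\
\hline\hline
\end{tabular}
\end{table}

In particular, our states satisfy Svetlichny's inequality and every other inequality valid for hybrid models of the stated depth, with any number of settings and outcomes. This holds without noise and with perfect detectors. It is consistent with the positive theorem of Ref.~\cite{LSZ}, because our model uses communication inside the groups. If each group could measure jointly, it could undo the encoding and recover the full GHZ violation.

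The qubit code~\eqref{code} involves no random choice. We have not, however, estimated $\delta_m$, so we give no numerical values for $d$, $M$, $q$ or $k_0(m)$. All of them may depend on the number of groups.

\section{Conclusion}\label{concl}

A pure state can be genuinely entangled among arbitrarily many parties, while separate triples of communicating parties reproduce all its single-copy Bell statistics exactly. Tests of the Mermin and Svetlichny type therefore cannot, in general, certify a nonlocality depth that grows with the size of a pure entangled system. We leave open whether depth two can occur. For $n=3$, this is the question of whether every GME pure state is nonlocal in Svetlichny's original sense. We also leave open whether bounded depth is possible for arbitrarily many qubits.

\end{document}
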